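# The full superradiant burst of trapped Bose and Fermi gases at arbitrary recoil

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond the Lamb-Dicke regime, the collective decay of a trapped quantum gas has been characterized through its initial intensity and slope. We determine the whole pulse of a fully inverted one-dimensional gas in the purely dissipative model of Lyne, Schmidt, Genes, and Bassler. In the thermodynamic limit at large central density, we prove that each part of the cloud emits a Dicke pulse set by its local density, with an error bound that is uniform in time. The peak intensity per atom is proportional to $M_0/\sqrt{\ln M_0}$, where $M_0$ is three quarters of the central number of atoms per wavelength. Contrary to the earlier prediction, fermions do burst at finite density, above a threshold $M_0\approx2.68$. At equal atom number and equal, large central density, their peak exceeds the bosonic one by a factor tending to $\sqrt{8/\pi}$. The proof rests on a quantum-classical error bound that holds for any real decay matrix and remains small through the logarithmic delay of the burst. This bound also proves quadratic peak scaling for clouds of any fixed size.

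## I. Introduction

The burst emitted by $N$ inverted atoms at a single point is understood in detail [1–3], and its large-$N$ shape has been established rigorously [4]. Much less is known exactly for extended samples. The initial slope of the intensity gives a criterion for a burst [5,6]. The largest emission rate over all states obeys general scaling laws [7,8], but these do not say whether an inverted sample ever reaches that rate. The pulse itself has been computed with cumulant expansions [9,10], semiclassical trajectories [11], and a uniform-inversion approximation [12], none of which comes with an error bound.

Quantized motion and exchange statistics add a further difficulty [13]. Lyne *et al.* [14] recently studied a quartic Lindblad equation for Bose and Fermi gases in a harmonic trap. They solved it for tight traps and treated weak recoil perturbatively. For general Lamb-Dicke parameter $\eta$ they evaluated the initial slope, and found collective contributions decaying as $\eta^{-1}$ for bosons and, numerically, as $\eta^{-3}$ for fermions. They concluded that a Fermi gas has no burst in the thermodynamic limit at finite density.

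Here we treat the fully inverted gas in the same model at all times. We obtain the exact burst thresholds, which reverse the conclusion for fermions. Our main result is the pulse shape, delay, and peak height of a dense gas [Eqs. (13)–(15)]. To our knowledge, this is the first derivation with a proven error bound of the complete burst of a sample much longer than the wavelength, even for pinned atoms.

Several ingredients come from earlier work. Master equations with operator-valued positions were used in Ref. [13]. An effective atom number for extended samples goes back to Ref. [15]. The picture of a Gaussian quantum seed followed by classical amplification is that of superfluorescence theory [16], and product-state trajectories have been argued to become exact at large $N$ [11]. We measure the distance from a product state with Pickl's counting functional [17], which Kolokoltsov extended to monitored systems [18]. The step we add is to show that this distance grows no faster than the fastest radiative mode, with no additional constant in the exponent. This carries the estimate through the burst.

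Section II reduces the field theory to pinned emitters, and Section III derives the thresholds. Section IV gives the quantum-classical bound, which Section V applies to the thermodynamic limit. The proofs are in the appendices.

## II. Model and reduction to pinned emitters

We consider $N$ two-level atoms that move along $z$, with dipoles along $z$ and single-atom decay rate $\gamma$. Lengths are in units of $1/k_0=\lambda_0/2\pi$, so the trap ground state has position variance $\eta^2$. The purely dissipative model of Ref. [14] is

$$
\dot\rho=\gamma\int_{-1}^{1}dq\,w(q)\Big(L_q\rho L_q^\dagger-\tfrac12\{L_q^\dagger L_q,\rho\}\Big),\qquad
L_q=\int dz\,e^{-iqz}\,\hat\Psi_g^\dagger(z)\hat\Psi_e(z). \tag{1}
$$

Here $w(q)=\frac34(1-q^2)$ is the dipole emission pattern. Expanding the fields in trap levels gives the Franck-Condon decay tensor of Ref. [14]. The generator contains neither the trap Hamiltonian nor coherent dipolar exchange. The intensity is $I=\gamma\int dq\,w\,\langle L_q^\dagger L_q\rangle$.

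**Position basis:** For either statistics, $L_q=\sum_je^{-iq\hat z_j}\sigma_j$ on the $N$-particle space, with $\sigma=|g\rangle\langle e|$. These operators are bounded and diagonal in the positions $\boldsymbol z=(z_1,\dots,z_N)$. The exponential series of the Heisenberg generator therefore converges in norm and acts separately at each $\boldsymbol z$. There it is the evolution of pinned spins,

$$
\dot\rho=\sum_{i,j}\Gamma_{ij}\Big(\sigma_j\rho\sigma_i^\dagger-\tfrac12\{\sigma_i^\dagger\sigma_j,\rho\}\Big), \tag{2}
$$

with

$$
\Gamma_{ij}=\gamma f(z_i-z_j),\qquad f(z)=\int_{-1}^1dq\,w(q)e^{iqz}=\frac{3(\sin z-z\cos z)}{z^3}. \tag{3}
$$

A fully inverted state is the product of $|e\cdots e\rangle$ and a motional state. Hence, at any temperature and trap width,

$$
I(t)=\mathbb E_{\boldsymbol z}\,I_{\boldsymbol z}(t), \tag{4}
$$

where $I_{\boldsymbol z}$ is the intensity of Eq. (2) and the average is over the initial position distribution. Recoil is included exactly: it populates infinitely many trap levels but leaves this distribution unchanged.

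**Initial states:** From now on the gas is fully inverted and at $T=0$, the setting of the power laws in Ref. [14]. For large $N$ its density is $n(z)=n_0\,p(z/L)$, with $N=Zn_0L$ and $Z=\int p\,dy$:

| | $p(y)$ | $L$ | $Z$ |
|---|---|---|---|
| Bosons | $e^{-y^2/2}$ | $\eta$ | $\sqrt{2\pi}$ |
| Fermions | $\sqrt{(1-y^2)_+}$ | $2\eta\sqrt N$ | $\pi/2$ |

The collective enhancement at the trap center is

$$
M_0=n_0\int f\,dz=\frac{3\pi}{2}n_0=\frac34\,n_0\lambda_0. \tag{5}
$$

The thermodynamic limit is $N\to\infty$ at fixed $M_0$. Below, $C$ and $c$ denote positive constants independent of atom number, density, and time.

## III. Onset of the burst

For pinned inverted spins, $\dot I_{\boldsymbol z}(0)=\sum_{i\ne j}\Gamma_{ij}^2-N\gamma^2$ [5,6]. With $\rho_2$ the pair density, Eq. (4) gives

$$
\frac{\dot I(0)}{N\gamma^2}=\mathcal S-1,\qquad \mathcal S=\frac1N\iint dz\,dz'\,\rho_2(z,z')f(z-z')^2. \tag{6}
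$$

The burst criterion of Ref. [14] is thus $\mathcal S>1$. Restoring the trap Hamiltonian does not change Eq. (6), because the initial state commutes with it. We evaluate $\mathcal S$ in App. A.

**Bosons:** With the convolution $W=w*w$,

$$
\mathcal S_{\rm B}=(N-1)\int_{-2}^{2}dq\,W(q)e^{-\eta^2q^2}\;\longrightarrow\;\frac{3\sqrt\pi}{5}\frac N\eta=\frac{2\sqrt2}{5}M_0. \tag{7}
$$

This confirms the exponent $-1$ of Ref. [14], with prefactor $3\sqrt\pi/5$ in place of $3\sqrt\pi/8$. The threshold is $M_0=5/(2\sqrt2)\approx1.77$.

**Fermions:** Let $\chi=\sqrt N/\eta=2M_0/3$ be the central Fermi momentum. In the thermodynamic limit,

$$
\mathcal S_{\rm F}=\frac2\pi\int_{-1}^1dy\,p(y)\,S\big(\chi p(y)\big),\qquad
S(k)=\begin{cases}k^3-\frac35k^4+\frac2{35}k^6,&k\le1,\\[2pt] \frac65k-1+\frac9{35k},&k\ge1.\end{cases} \tag{8}
$$

At low density, $\mathcal S_{\rm F}\simeq\frac{32}{15\pi}N^{3/2}/\eta^3$. This explains the exponent $-3$. It also shows that the coefficient $\beta$ in the fit $\beta(N-1)/\eta^3$ of Ref. [14] grows as $\sqrt N$, so the collective term survives at finite density. The function $\mathcal S_{\rm F}$ increases without bound and crosses one at $1.78<\chi<1.79$. Fermions therefore burst for $M_0\gtrsim2.68$, or about $3.6$ atoms per wavelength at the center.

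## IV. Classical dynamics from a Gaussian seed

In this section, $\Gamma$ is any real positive semidefinite matrix with diagonal entries $\gamma$, and $M$ is any number with $\|\Gamma\|\le M\gamma$.

**Classical spins:** We write a unit vector $\boldsymbol m$ in terms of $s=(m^x-im^y)/2$ and $m^z$, or in terms of its stereographic coordinate $u$:

$$
s(u)=\frac{u}{1+|u|^2},\qquad m^z(u)=\frac{1-|u|^2}{1+|u|^2}. \tag{9}
$$

At time $t_1=\ln M/(5M\gamma)$, draw $(u_1,\dots,u_N)$ from the circular complex Gaussian distribution with covariance $e^{\Gamma t_1}-1$. Then evolve

$$
\dot s_i=\tfrac12m_i^z(\Gamma s)_i,\qquad \dot m_i^z=-2\,\mathrm{Re}\,\bar s_i(\Gamma s)_i, \tag{10}
$$

and set $I_{\rm cl}=\mathbb E\,s^\dagger\Gamma s$.

**Error bound:** The exact intensity of Eq. (2), starting from full inversion, satisfies

$$
\Big|\sqrt{I(t)}-\sqrt{I_{\rm cl}(t)}\Big|\le C\,M^{-1/10}\sqrt{N\gamma\,e^{M\gamma t}}\qquad(t\ge t_1), \tag{11}
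$$

with an absolute constant $C$ [see Apps. B and C]. At the delay time $M\gamma t\approx\ln M$, the error is smaller than the collective scale $\sqrt{NM\gamma}$ by a factor $M^{-1/10}$, however large $N$ is.

**Clouds of fixed size:** If $L$ is fixed and $N$ is large, then for both species

$$
c_L\,\gamma N^2\le\max_tI(t)\le\gamma N^2, \tag{12}
$$

with $c_L>0$ [see App. D]. Quadratic scaling thus holds at every trap width. It also holds for pinned spins whenever $\|\Gamma\|/(N\gamma)$ is bounded below. An example is purely dissipative decay into a waveguide, where $\Gamma_{ij}=\gamma\cos(z_i-z_j)$ has rank at most two for arbitrary positions. In that setting the scaling was found numerically in Refs. [10,11].

## V. The burst in the thermodynamic limit

### A. Local Dicke pulses

For atoms at a single point, the large-$N$ pulse is $\gamma N^2D(N\gamma t-\ln N)$ [2–4], where

$$
D(\theta)=\int_0^\infty d\upsilon\,e^{-\upsilon}\frac{\upsilon e^\theta}{(1+\upsilon e^\theta)^2},\qquad \max D\approx0.196.
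$$

For the extended gas we define

$$
\tau_*(M)=\ln\frac{4M\sqrt{\ln M}}{3\sqrt\pi},\qquad \epsilon(M)=\frac{\ln\ln M}{(\ln M)^{2/3}}.
$$

Our main result is that, for both species and all sufficiently large $M_0$,

$$
\limsup_{N\to\infty}\,\sup_{t\ge0}\left|\frac{I(t)}{N\gamma M_0}-\frac1Z\int_{p>0}dy\,p^2\,D\big(pM_0\gamma t-\tau_*(M_0)-\ln p\big)\right|\le C\epsilon(M_0). \tag{13}
$$

The proof is in Apps. E and F.

The mechanism is gain narrowing. A spin wave of momentum $q$ has the local gain $pM_0\gamma(1-q^2)$. By the time of the burst, only momenta $|q|\lesssim(\ln M_0)^{-1/2}$ matter. The dipoles are then aligned over the range of $f$, so permutational symmetry is restored locally. The narrowing also weakens the seed, which produces the factor $\sqrt{\ln M}$ in $\tau_*$.

The proof applies equally to an ordered chain of axial dipoles with spacing $d\ll\lambda_0$. Setting $M=3\lambda_0/4d$, a long chain has $\max_tI=N\gamma M[\max D+O(\epsilon(M))]$. For this polarization, this fixes the dense-limit prefactor of the linear scaling seen in cumulant calculations [9,10].

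### B. Peak intensity in a harmonic trap

In a trap the delay depends on position, and only the region $|y|\lesssim(\ln M_0)^{-1/2}$ radiates together with the center. Define

$$
G(\theta)=\int_{-\infty}^\infty d\upsilon\,D(\theta-\upsilon^2/2),\qquad G_*=\max_\theta G(\theta).
$$

Since $\epsilon(M_0)\sqrt{\ln M_0}\to0$, Eq. (13) resolves this central contribution [see App. F]:

$$
\lim_{M_0\to\infty}\limsup_{N\to\infty}\,\sup_{t\ge0}\left|\frac{Z\sqrt{\ln M_0}}{M_0}\,\frac{I(t)}{N\gamma}-G\big(M_0\gamma t-\tau_*(M_0)\big)\right|=0. \tag{14}
$$

Bosons and fermions therefore share the same limiting shape and delay. Their global maxima are

$$
I^{\rm B}_{\max}\simeq\frac{G_*}{\sqrt{2\pi}}\,\frac{N\gamma M_0}{\sqrt{\ln M_0}},\qquad
I^{\rm F}_{\max}\simeq\frac{2G_*}{\pi}\,\frac{N\gamma M_0}{\sqrt{\ln M_0}}. \tag{15}
$$

**Role of statistics:** Near threshold, the exchange hole hinders the fermionic burst. At high density it is much smaller than a wavelength, and statistics acts only through the profile. The semicircle places a larger fraction of the atoms near the maximal density than the Gaussian does. This gives $I^{\rm F}_{\max}/I^{\rm B}_{\max}\to\sqrt{8/\pi}$ at equal $N$ and $M_0$.

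**Comparison with static scaling:** A cloud prepared with all dipoles aligned on the equator radiates at a rate of order $N\gamma M_0$, the scale identified in Refs. [7,8]. An inverted uniform chain reaches this scale dynamically. An inverted trapped gas falls short of it by a factor of order $\sqrt{\ln M_0}$.

## VI. Conclusions and outlook

### A. Conclusions

We have extended the analysis of Ref. [14] at arbitrary recoil from the initial slope to the entire pulse. At *finite density*, both species have a burst threshold. At *high density*, the emission is a sum of local Dicke pulses with an explicit delay and peak. At *fixed cloud size*, the peak is quadratic in $N$.

### B. Outlook

These results concern the model (1) at full inversion. In a real dense gas, coherent dipolar exchange is strong and the atoms move during the delay. Including either effect requires new estimates. The convergence in Eqs. (13)–(15) is logarithmic, so sizable corrections should be expected at moderate density. Partial inversion is a natural next step. The reduction to Eq. (2) still holds there, but exchange statistics then also enters the initial spin state.

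## Appendix A: Position statistics and the initial slope

Bosonic positions are independent Gaussians. Fermionic positions form a determinantal process with kernel $\Phi(z,z')=\sum_{m<N}\phi_m(z)\phi_m(z')$, where $\phi_m$ are the trap orbitals. In particular, $\rho_2=n(z)n(z')-\Phi(z,z')^2$.

We use the standard bulk asymptotics of this Hermite kernel [19]. In the thermodynamic limit,

$$
\Phi(Ly,Ly+r)\to\frac{\sin[\chi p(y)r]}{\pi r}, \tag{A1}
$$

uniformly for bounded $r$ and for $y$ in compact subsets of $(-1,1)$. Both species then have the following properties.

1. $n(Ly)/n_0\to p(y)$ uniformly on compact subsets of $\{p>0\}$, and $n\le Cn_0$ everywhere.
2. $\rho_2(z,z')\le n(z)n(z')$.
3. The atom number in any interval is distributed as a sum of independent Bernoulli variables.

For fermions, property 3 holds for every determinantal process with a finite-rank Hermitian kernel [20]. The uniform bound in property 1 follows from Mehler's formula:

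$$
n\le e\sum_me^{-m/N}\phi_m^2\le e\,[2\pi\eta^2(1-e^{-2/N})]^{-1/2}\le C\sqrt N/\eta.
$$

Next, $f(r)^2=\int dq\,W(q)e^{iqr}$, where direct convolution gives

$$
W(q)=\tfrac35-\tfrac34q^2+\tfrac38|q|^3-\tfrac3{160}|q|^5\qquad(|q|\le2).
$$

For bosons, $\mathbb E\,e^{iq(z_1-z_2)}=e^{-\eta^2q^2}$, which yields Eq. (7).

For fermions, properties 1 and 2 justify dominated convergence in Eq. (6). With Eq. (A1) we obtain the integral in Eq. (8), where

$$
S(k)=\frac k\pi\int dr\,f(r)^2\Big[1-\frac{\sin^2kr}{(kr)^2}\Big]=\frac65k-\int dq\,W(q)\Big(1-\frac{|q|}{2k}\Big)_+ .
$$

Integrating the polynomial gives the two branches of Eq. (8). Since $0\le W\le3/5$, $S$ is increasing.

Let $S_>$ be the second branch, continued to all $k>0$. Dropping the positive part above shows $S\le S_>$, and integration gives $\int_0^1k^2(S_>-S)\,dk=1/126$. Substituting $k=\chi p(y)$, we find for $\chi>1$

$$
\mathcal S_{\rm F}=\frac{16\chi}{5\pi}-1+\frac{36}{35\pi\chi}-\frac{2\vartheta}{63\pi\chi^3},\qquad 1\le\vartheta\le(1-\chi^{-2})^{-1/2}.
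$$

This is below $0.998$ at $\chi=1.78$ and above $1.003$ at $\chi=1.79$.

## Appendix B: Formation of the Gaussian seed

**Setting:** We fix the positions and set

$$
K=\Gamma/(M\gamma),\qquad \tau=M\gamma t,\qquad x=e^\tau/M.
$$

Dots now denote $d/d\tau$. To treat part of a larger cloud, we consider a set $B$ of $N_B$ atoms whose submatrix $K_B$ and coupling to the other atoms satisfy

$$
\|K_B\|\le1,\qquad \kappa:=\frac1{N_B}\sum_{i\in B,\,j\notin B}|K_{ij}|\le M^{-2}. \tag{B1}
$$

Sums run over $B$ unless stated otherwise. For random vectors we write $\|r\|^2=N_B^{-1}\sum_i\mathbb E|r_i|^2$.

With $\hat h_i=\sigma_i\sigma_i^\dagger$ and $\sigma_i^z=1-2\hat h_i$, the Heisenberg generator acts as

$$
\mathcal L^\dagger\sigma_i=\tfrac12\sigma_i^z\sum_{{\rm all}\ j}K_{ij}\sigma_j,\qquad
\mathcal L^\dagger\hat h_i=\tfrac12\sum_{{\rm all}\ j}K_{ij}(\sigma_i^\dagger\sigma_j+\sigma_j^\dagger\sigma_i). \tag{B2}
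$$

Define

$$
h=\frac1{N_B}\sum_i\langle\hat h_i\rangle,\qquad R=\frac1{N_B}\sum_{i,j}K_{ij}\langle\sigma_i^\dagger\sigma_j\rangle.
$$

The matrices $\langle\sigma_i^\dagger\sigma_j\rangle$ and $\langle\sigma_j\sigma_i^\dagger\rangle$ are positive semidefinite and differ by $\delta_{ij}\langle\sigma_i^z\rangle$. Since $K_{ii}=1/M$,

$$
0\le R\le\min(1-h,\;h+1/M),\qquad |\dot h-R|\le\kappa,\qquad h,R\le2x. \tag{B3}
$$

The last bound follows by integrating $\dot h\le h+2/M$ from $h(0)=0$.

**Trajectories:** Quantum state diffusion [21] represents the solution of Eq. (2) exactly as $\rho=\mathbb E|\psi\rangle\langle\psi|$, where

$$
d\langle O\rangle_\psi=\langle\mathcal L^\dagger O\rangle_\psi\,d\tau+\sum_{{\rm all}\ j}\big[\mathrm{Cov}(\sigma_j^\dagger,O)\,d\xi_j+\mathrm{Cov}(O,\sigma_j)\,d\bar\xi_j\big]. \tag{B4}
$$

Here $\mathrm{Cov}(A,A')=\langle AA'\rangle_\psi-\langle A\rangle_\psi\langle A'\rangle_\psi$. The complex Wiener increments obey $d\xi_i\,d\bar\xi_j=K_{ij}\,d\tau$ and $d\xi_i\,d\xi_j=0$.

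Let $u$ be an adapted, centered, circular Gaussian process driven by the same noise, with

$$
du_i=\tfrac12(K_Bu+r)_i\,d\tau+d\xi_i,\qquad u(0)=0,\qquad \mathbb E|u_i|^2\le x,\qquad \|r\|\le\delta\sqrt x. \tag{B5}
$$

We claim that, as long as $x\le1$,

$$
v:=\frac1{N_B}\sum_i\mathbb E\big\|(\sigma_i^\dagger-\bar u_i)\psi\big\|^2\quad\text{satisfies}\quad\sqrt v\le\sqrt x\,\big(7x^{1/8}+\delta\tau\big). \tag{B6}
$$

**Proof:** Put $\alpha_i=\langle\sigma_i\rangle_\psi$, $E_i=\sum_jK_{ij}\sigma_j$, and $\mathcal R=\sum_{i,j}K_{ij}\langle\sigma_i^\dagger\sigma_j\rangle_\psi$. Then

$$
N_Bv=\mathbb E\sum_i\big(\langle\hat h_i\rangle_\psi-2\,\mathrm{Re}\,\bar u_i\alpha_i+|u_i|^2\big).
$$

We apply Itô's rule. The martingale terms have zero mean because spin operators are bounded and $u$ is Gaussian. Atoms outside $B$ contribute at most $(3+\sqrt x)\kappa\le4\kappa$ to $\dot v$. Within $B$, the cross variation is $\sum_id\bar u_i\,d\alpha_i=(\mathcal R-\alpha^\dagger K_B\alpha)\,d\tau$. The remaining drift of the sum is therefore

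$$
(\alpha-u)^\dagger K_B(\alpha-u)+\Big[\frac{N_B}M+\alpha^\dagger K_B\alpha-\mathcal R\Big]+2\,\mathrm{Re}\sum_i\bar u_i\langle\hat h_iE_i\rangle_\psi+\mathrm{Re}\,r^\dagger(u-\alpha).
$$

We average each term and divide by $N_B$.

- Since $|\alpha_i-u_i|\le\|(\sigma_i^\dagger-\bar u_i)\psi\|$, the first term is at most $v$ and the last is at most $\delta\sqrt{xv}$.
- We have $\mathcal R-\alpha^\dagger K_B\alpha=\sum K_{ij}\mathrm{Cov}(\sigma_j,\sigma_i^\dagger)+M^{-1}\sum\langle\sigma_i^z\rangle_\psi$, and the covariance sum is nonnegative. The bracket is thus at most $2h/M\le4x/M$.
- We have $|\langle\hat h_iE_i\rangle_\psi|\le\langle\hat h_i\rangle_\psi^{1/2}\|E_i\psi\|$, and $K_B^2\le K_B$ gives $\sum_i\|E_i\psi\|^2\le\mathcal R$. Also $\mathbb E|u_i|^4\le2x^2$. Hölder's inequality with exponents $(4,4,2)$ bounds the third term by $2(2x^2)^{1/4}h^{1/4}R^{1/2}\le4x^{5/4}$.

Using $1/M\le x\le1$, we obtain $\dot v\le v+12x^{5/4}+\delta\sqrt{xv}$, with $v(0)=0$. The running maximum $\Omega$ of $v/x$ then obeys $\Omega\le48x^{1/4}+\delta\tau\sqrt\Omega$, which gives Eq. (B6). ∎

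**Distance from a product state:** The state $|u\rangle\propto|e\rangle+\bar u|g\rangle$ has the Bloch vector (9). With $P=1-|u\rangle\langle u|$,

$$
(\sigma-u)(\sigma^\dagger-\bar u)=(1+|u|^2)P+|u|^2\hat h\ge P. \tag{B7}
$$

Hence $v$ bounds the mean fraction of spins outside the states $|u_i\rangle$.

## Appendix C: Stability of the nonlinear evolution

For unit vectors $\boldsymbol m_i$, let $P_i=(1-\boldsymbol m_i\cdot\boldsymbol\sigma_i)/2$ and $\boldsymbol X_i=\boldsymbol\sigma_i-\boldsymbol m_i$, where $\boldsymbol\sigma_i$ is the Pauli vector. We collect the $\boldsymbol X_i$ in a column $X$ of $3N_B$ Hermitian operators. Then $X^TX\le6N_B$. Moreover, $X^TAX\ge0$ for every real symmetric $A\ge0$, since it is a sum of squares.

**An operator inequality:** Let $Q$ be real symmetric with $0\le Q\le1$, and let its $3\times3$ diagonal blocks have norm at most $1/M$. Then

$$
X^TQX\le4\sum_iP_i+\frac{24N_B}{M}. \tag{C1}
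$$

To prove this, split $Q=Q_d+Q_o$ into its block-diagonal and off-diagonal parts. We have

$$
Q\le2Q-Q^2=2Q_o-Q_o^2+\big[(1-Q)Q_d+Q_d(1-Q)+Q_d^2\big].
$$

The bracket has norm at most $3/M$ and contributes at most $18N_B/M$. The operators $\boldsymbol Y_i=(Q_oX)_i$ and $\boldsymbol U_i=\boldsymbol m_i+\boldsymbol Y_i$ commute with $\boldsymbol\sigma_i$. The Pauli algebra gives

$$
2\boldsymbol X_i\cdot\boldsymbol Y_i-\boldsymbol Y_i^2-4P_i=-(\boldsymbol\sigma_i\cdot\boldsymbol U_i-1)^2+i\boldsymbol\sigma_i\cdot(\boldsymbol U_i\times\boldsymbol U_i).
$$

The first term on the right is nonpositive. If $\boldsymbol Q_{ij}^\mu$ denotes row $\mu$ of the block $Q_{ij}$, then

$$
[U_i^\mu,U_i^\nu]=2i\sum_{j\ne i}(\boldsymbol Q^\mu_{ij}\times\boldsymbol Q^\nu_{ij})\cdot\boldsymbol\sigma_j.
$$

Summed over $i$, the second term therefore has norm at most $2\,\mathrm{tr}\,Q^2\le2\,\mathrm{tr}\,Q\le6N_B/M$. This proves Eq. (C1). ∎

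**Growth of the error:** We stop the unraveling at $\tau_1=\frac15\ln M$ and evolve each $\psi(\tau_1)$ with Eq. (2). By linearity, the average is still the exact state.

Let $\boldsymbol F(\boldsymbol m,E)$ be the vector field $\dot s=m^zE/2$, $\dot m^z=-2\,\mathrm{Re}\,\bar sE$. It is real-linear in $E$ and satisfies $|\boldsymbol F|\le|E|$. Consider unit vectors, determined by the noise up to $\tau_1$, with

$$
\dot{\boldsymbol m}_i=\boldsymbol F\big(\boldsymbol m_i,(K_Bs)_i\big)+\boldsymbol r_i,\qquad \boldsymbol m_i(\tau_1)=\boldsymbol m\big(u_i(\tau_1)\big). \tag{C2}
$$

We track $a=N_B^{-1}\sum_i\mathbb E\langle P_i\rangle$. For $\mu=x,y$ define

$$
T_i^\mu=m_i^z\sigma_i^\mu-m_i^\mu\sigma_i^z=m_i^zX_i^\mu-m_i^\mu X_i^z.
$$

Equations (B2) and (C2) give

$$
\frac d{d\tau}\sum_i\langle P_i\rangle=\frac14\sum_{\mu=x,y}\sum_{i,j}K_{ij}\,\mathrm{Re}\langle T_i^\mu X_j^\mu\rangle-\frac12\sum_i\boldsymbol r_i\cdot\langle\boldsymbol\sigma_i\rangle+O(N_B/M). \tag{C3}
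$$

The remainder collects the terms with $j=i$ or $j\notin B$.

Up to signs, the $T_i^\mu$ are two components of $\boldsymbol m_i\times\boldsymbol X_i$. Hence $T=AX$ with a block-diagonal matrix $A$ of norm at most one. Let $\Pi$ select the $x$ and $y$ components. Since $K_B\ge0$,

$$
\tfrac12(A^TK_B\Pi+\Pi^TK_BA)\le Q:=\tfrac12(A^TK_BA+\Pi^TK_B\Pi).
$$

This $Q$ meets the hypotheses of Eq. (C1), so the first term of Eq. (C3) is at most $\sum_i\langle P_i\rangle+6N_B/M$. Furthermore, $\boldsymbol r_i\perp\boldsymbol m_i$ implies $|\boldsymbol r_i\cdot\langle\boldsymbol\sigma_i\rangle|\le2|\boldsymbol r_i|\langle P_i\rangle^{1/2}$.

Set $a_+=a+C_0/M$ with a sufficiently large absolute constant $C_0\ge7$. Then $\dot a_+\le a_++\|\boldsymbol r\|\sqrt{a_+}$. At $\tau_1$ we have $x=M^{-4/5}$, and Eq. (B7) gives $a\le v$. Integrating from the initial bound (B6),

$$
\sqrt{a_+(\tau)}\le C\sqrt x\,\big(M^{-1/10}+\delta\ln M\big)+\frac12\int_{\tau_1}^\tau d\tau'\,e^{(\tau-\tau')/2}\,\|\boldsymbol r(\tau')\|. \tag{C4}
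$$

**Intensity:** By Eq. (C1),

$$
\sum_{i,j}K_{ij}(\sigma_i-s_i)^\dagger(\sigma_j-s_j)=\tfrac14X^T\Pi^TK_B\Pi X+\frac1{2M}\sum_i\sigma_i^z\le\sum_iP_i+\frac{7N_B}M.
$$

With $R_{\rm cl}=N_B^{-1}\mathbb E\,s^\dagger K_Bs$, the triangle inequality for this positive quadratic form gives

$$
\big|\sqrt R-\sqrt{R_{\rm cl}}\big|\le\sqrt{a_+}. \tag{C5}
$$

Now let $B$ contain all atoms and take $r=0$ and $\boldsymbol r=0$. Then $u$ has covariance $e^{\tau K}-1\le(e^\tau-1)K$, so Eq. (B5) holds with $\delta=0$. Since $I=NM\gamma R$, Eqs. (C4) and (C5) prove Eq. (11).

## Appendix D: Quadratic scaling at fixed cloud size

Let $B$ contain all atoms and take $r=0$. Using $\mathcal R\ge\alpha^\dagger K\alpha$ and Eq. (B6),

$$
\sqrt R\ge\big[N^{-1}\mathrm{tr}\,K(e^{\tau K}-1)\big]^{1/2}-7x^{5/8}.
$$

Suppose that $M\ge\mu N$ for a fixed $\mu\in(0,1]$, and that $1-CN^{-1/2}\le\|K\|\le1$. Choose the time at which $x=(\mu/392)^4$, so that $\tau=O(\ln N)$. For large $N$, the top eigenvalue alone makes the bracket at least $\mu x/2$. Hence $R\ge\mu x/8$ and $I\ge\mu^2x\,\gamma N^2/8$. For pinned spins we may take $M=\|\Gamma\|/\gamma$.

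For the gas we need one value of $M$, and hence one time, that works for most configurations. Let $\varphi_z(q)=e^{iqz}$, a unit vector in $L^2(w\,dq)$, and let $\Theta=N^{-1}\sum_j|\varphi_{z_j}\rangle\langle\varphi_{z_j}|$. Then $\|\Gamma\|=N\gamma\|\Theta\|$. Property 2 of App. A gives

$$
\mathbb E_{\boldsymbol z}\,\mathrm{tr}(\Theta-\mathbb E_{\boldsymbol z}\Theta)^2=N^{-2}\Big[N+\iint f^2(\rho_2-nn)\Big]\le\frac1N.
$$

With probability at least $3/4$, $\|\Theta\|$ is thus within $2/\sqrt N$ of $\mu_N=\|\mathbb E_{\boldsymbol z}\Theta\|$. Since $\mathrm{tr}\,\Theta=1$, we have $\mu_N\ge N^{-2}\iint f^2nn$, which has a positive limit at fixed $L$. On this event we apply the previous paragraph with $M=N\mu_N+2\sqrt N$. Elsewhere we use $I_{\boldsymbol z}\ge0$. This proves the lower bound in Eq. (12). The upper bound follows from $|\Gamma_{ij}|\le\gamma$.

## Appendix E: The pulse of a homogeneous block

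**Regular blocks:** Fix a large density $n$. Let $J$ be an interval of length $|J|\ge n$, tiled by cells of length $b\le n^{-1/4}$, and let $B$ be the set of atoms in $J$. Put

$$
M=\tfrac{3\pi}2n(1+C_1b),\qquad \ell=\ln M,
$$

with an absolute constant $C_1$ chosen below. We call the block regular if every cell holds between $nb(1-b)$ and $nb(1+b)$ atoms and $\kappa\le M^{-2}$. We show that a regular block obeys

$$
|R(\tau)-D(\tau-\tau_*(M))|\le C\epsilon(M)\quad(0\le\tau\le M),\qquad 1-h(M)\le C\epsilon(M). \tag{E1}
$$

Let $\mathcal K$ be convolution with $2f/3\pi$. Its Fourier multiplier is $(1-q^2)_+$. We use $|f|,|f'|\le C/(1+z^2)$.

**Norm of $K_B$:** For $\zeta\in\mathbb C^B$, let $g=b^{-1}\sum_i\zeta_i\mathbf 1_{{\rm cell}(i)}$. Then $\int|g|^2\le n(1+b)|\zeta|^2$ and $\iint\bar gfg\le\frac{3\pi}2\int|g|^2$. Replacing the cell averages of $f$ by $f(z_i-z_j)$ changes the matrix by one whose absolute row sums are at most $Cbn$. Thus $\|K_B\|\le1$ for a suitable $C_1$, and Eq. (B1) holds.

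**Sums and integrals:** Write $\|g\|_j=(\mathbb E|g(z)|^j)^{1/j}$ for a stationary random field. Suppose $\|g\|_2,\|g'\|_2\le g_0$. Comparing the sum with the integral cell by cell costs at most $Cbg_0$, by Minkowski's inequality. The integral outside $J$ costs at most $Cg_0/[1+\mathrm{dist}(z_i,\partial J)]$ at atom $i$. Averaging over $i$, we find for large $n$

$$
\|K_Bg-\mathcal Kg\|\le C(b+|J|^{-1/2})g_0\le\delta g_0,\qquad \delta:=M^{-1/5}. \tag{E2}
$$

Since $|(1-q^2)_+-1|\le q^2$, we also have

$$
\|(\mathcal K-1)g\|_2\le\|g''\|_2. \tag{E3}
$$

**Reference field:** Take $\xi_j=\xi(z_j)$, where $\xi$ is the stationary complex Wiener field with $d\xi(z)\,d\bar\xi(z')=f(z-z')\,d\tau/M$. Let $du=\frac12\mathcal Ku\,d\tau+d\xi$ with $u(z,0)=0$, and switch the noise off at $\tau_1$. Then $u$ is a smooth stationary Gaussian field with spectral density

$$
\frac3{4M}\Big[e^{\tau(1-q^2)}-e^{(\tau-\tau_1)_+(1-q^2)}\Big],\qquad |q|\le1.
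$$

For $\tau\le\tau_1$, convexity gives $\|u'\|_2^2\le\|u\|_2^2\le x$. By Eq. (E2), the values $u_i=u(z_i)$ satisfy Eq. (B5).

For $\tau_1\le\tau\le2\ell$, Gaussian integration gives

$$
V:=\|u\|_2^2=\frac{3\sqrt\pi}{4}\frac{x}{\sqrt\tau}\big[1+O(M^{-1/5}\sqrt\ell)\big],\qquad \|\partial_z^ju\|_4\le C\sqrt V\,\ell^{-j/2}\quad(j\le2). \tag{E4}
$$

**Residual:** We use $\boldsymbol m_i=\boldsymbol m(u(z_i,\tau))$ in Eq. (C2). In the stereographic coordinate, $\boldsymbol F(\boldsymbol m,E)$ is the velocity $(E+u^2\bar E)/2$, and $|d\boldsymbol m|=2|du|/(1+|u|^2)$. For $E=s(u)$ this velocity is exactly $u/2$. The linear field $u$ therefore solves the nonlinear equation up to gradient terms.

To quantify this, let $g=s(u)-u$ and decompose

$$
K_Bs=s+(\mathcal K-1)u+(\mathcal K-1)g+(K_B-\mathcal K)s.
$$

The first two terms generate the velocity $\frac12\mathcal Ku+\frac12u^2\,\overline{(\mathcal K-1)u}$, whereas $\dot u=\frac12\mathcal Ku$. Hence

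$$
|\boldsymbol r|\le\tfrac12|u|\,|(\mathcal K-1)u|+|(\mathcal K-1)g|+|(K_B-\mathcal K)s|.
$$

The map $u\mapsto s(u)$ has derivative of norm at most one and bounded second derivatives. The derivative of $s(u)-u$ vanishes at $u=0$. It follows that

$$
|g''|\le C(|u||u''|+|u'|^2),\qquad |s''|\le C(|u''|+|u'|^2).
$$

Equations (E2)–(E4) now give $\|\boldsymbol r\|\le CV/\ell+\delta\sqrt V$. In this time range, $V(\tau')\le Ce^{\tau'-\tau}V(\tau)$ and $x\le C\sqrt\ell\,V$. Equation (C4) becomes

$$
\sqrt{a_+}\le C(1+V)/\ell. \tag{E5}
$$

**During the burst:** The variable $|u|^2$ is exponentially distributed with mean $V$, so $\|s\|_2^2=D(\ln V)$. Equations (E2) and (E3) give

$$
|R_{\rm cl}-D(\ln V)|\le\|s\|_2\big(\|s''\|_2+\delta\sqrt V\big)\le C\|s\|_2(1+V)/\ell.
$$

Combining this with Eqs. (C5) and (E5),

$$
\big|\sqrt R-\sqrt{D(\ln V)}\big|\le C(1+V)/\ell. \tag{E6}
$$

The definition of $D$ implies

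$$
|D'|\le D,\qquad D(\ln V)\le V,\qquad D(\ln V)\le\mathbb E\frac1{1+|u|^2}\le\frac{\ln(1+V)}V. \tag{E7}
$$

Let $\tau_2=\tau_*(M)+\frac23\ln\ell$, at which $V$ is of order $\ell^{2/3}$. For $\tau_1\le\tau\le\tau_2$, Eqs. (E6) and (E7) give $|R-D(\ln V)|\le C\epsilon(M)$. By Eq. (E4),

$$
\ln V=\tau-\tau_*(M)-\tfrac12\ln(\tau/\ell)+O(1/\ell).
$$

Since $|\theta|D(\theta)$ is bounded, replacing $\ln V$ by $\tau-\tau_*(M)$ costs only $O(\ln\ell/\ell)$.

**Before and after the burst:** For $\tau\le\tau_1$, both $R$ and $D(\tau-\tau_*)$ are $O(M^{-4/5})$ by Eqs. (B3) and (E7).

At $\tau_2$, we use $|e\rangle\langle e|\le2P+2/(1+|u|^2)$ to obtain

$$
1-h(\tau_2)\le2a+2\ln(1+V)/V\le C\epsilon(M).
$$

For $\tau_2\le\tau\le M$, Eq. (B3) then gives $R\le1-h\le C\epsilon(M)+\kappa M\le C\epsilon(M)$. The same bound holds for $D(\tau-\tau_*)$ by Eq. (E7). This proves Eq. (E1). ∎

A long, dense ordered chain is a single regular block with $\kappa=0$. In that case the last step holds for all later times, which gives the chain result of Sec. V A.

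## Appendix F: Summation over the trap

Now let $\ell=\ln M_0$ and $b=M_0^{-1/4}$. We tile the region $p(z/L)\ge1/\ell$ with blocks of length $|J|=b\lceil M_0^4/b\rceil$, leaving over less than one block length. A block centered at $Ly$ is assigned the density $n_J=n_0p(y)$. At fixed $M_0$, the mean density in each block tends to $n_J$ uniformly as $N\to\infty$.

We write $I_{\boldsymbol z}=\sum_iI_i$, with $I_i=\mathrm{Re}\sum_{{\rm all}\ j}\Gamma_{ij}\langle\sigma_i^\dagger\sigma_j\rangle$. At all times, $|I_i|\le\sum_{{\rm all}\ j}|\Gamma_{ij}|$.

**Atoms outside the blocks:** Their mean fraction is at most $C/\ell+o(1)$. By properties 1 and 2 of App. A, they contribute at most $CN\gamma M_0/\ell$ for large $N$.

**Irregular blocks:** By property 3 and the Chernoff bound, some cell of a given block violates the counting condition with probability at most

$$
P_{\rm cell}=2(|J|/b)\exp\big(-cM_0^{1/4}/\ell\big).
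$$

Property 2 gives

$$
\mathbb E_{\boldsymbol z}\sum_{i\in B,\,j\notin B}|f(z_i-z_j)|\le Cn_0^2\ln|J|. \tag{F1}
$$

By Markov's inequality, the probability that all cells are good but $\kappa>M^{-2}$ is at most $C\ell^3/M_0^2$.

The mean of $\sum_{i\in B}|I_i|$ over irregular configurations thus has three parts:

- Couplings leaving the block give at most $C\gamma n_0^2\ln|J|$, by Eq. (F1).
- Internal couplings with all cells good give at most $C\gamma n_0^2|J|\,\ell^3/M_0^2$.
- Internal couplings with a bad cell give at most $\gamma(P_{\rm cell}\,\mathbb E_{\boldsymbol z}N_B^4)^{1/2}\le C\gamma(n_0|J|)^2P_{\rm cell}^{1/2}$.

There are at most $CN\sqrt{\ln\ell}/(n_0|J|)$ blocks, so the total is negligible compared with $N\gamma M_0/\ell$. The same probabilities show that regular blocks contain, on average, all but $CN/\ell$ atoms.

**Regular blocks:** For $t\le1/\gamma$, Eq. (E1) shows that a regular block contributes

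$$
N_BM\gamma\big[D(M\gamma t-\tau_*(M))+O(\epsilon(M_0))\big].
$$

Here $N_B=n_J|J|[1+O(b)]$ and $M=pM_0[1+O(b)]$. By Eq. (E7), the derivative of $D(M\gamma t-\tau_*(M))$ with respect to $\ln M$ is $O(\ell)$, uniformly in $t$. We may therefore replace $M$ by $pM_0$ at a cost $O(b\ell)$. For the same reason, the sum over blocks converges to an integral uniformly in $t$.

In this region, $\tau_*(pM_0)=\tau_*(M_0)+\ln p+O(\ln\ell/\ell)$. The range $p<1/\ell$ contributes $O(\ell^{-2})$ to the integral. This proves Eq. (13) for $t\le1/\gamma$.

At $t=1/\gamma$, the mean number of excited atoms in the whole gas is at most $CN\epsilon(M_0)$, by Eq. (E1). This number cannot increase. By $R\le1-h$, the regular blocks radiate at most $CN\gamma M_0\epsilon(M_0)$ at every later time. The integral in Eq. (13) is then $O(\ell^{-2})$. This completes the proof of Eq. (13). ∎

**The central peak:** Let $\mathcal J$ be the integral in Eq. (13), and put $\tau=M_0\gamma t$ and $\theta=\tau-\tau_*(M_0)$. Substituting $1-p=\upsilon^2/2\tau$ gives

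$$
\sqrt\tau\,\mathcal J=2\int_0^{\sqrt{2\tau}}d\upsilon\,\Big[\sqrt{2(1-p)}\,\Big|\frac{dy}{dp}\Big|\Big]\,p^2\,D\big(\theta-\tfrac12\upsilon^2-\ln p\big).
$$

For both profiles, the square bracket is at most $\sqrt2/p$ and tends to one as $p\to1$. Since $|D'|\le D$, the integrand is bounded by $\sqrt2\,D(\theta-\upsilon^2/2)$. Dominated convergence gives $\sqrt\ell\,\mathcal J\to G(\theta)$, uniformly for bounded $\theta$.

For $\tau\ge\ell/2$, the same bound gives $\sqrt\ell\,\mathcal J\le2G(\theta)$, and $G(\theta)\to0$ as $|\theta|\to\infty$ by Eq. (E7). For $\tau<\ell/2$, we have $\mathcal J\le Ze^\theta\le Ce^{-\ell/2}$. The convergence is therefore uniform over all $t\ge0$. Together with Eq. (13), this proves Eq. (14). Taking the maximum over time gives Eq. (15). ∎
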